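\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{Ex}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bH}{\mathbb H}
\newcommand{\bK}{\mathbb K}
\newcommand{\bL}{\mathbb L}
\newcommand{\bM}{\mathbb M}
\newcommand{\bT}{\mathbb T}
\newcommand{\bU}{\mathbb U}
\newcommand{\bV}{\mathbb V}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fv}{\mathfrak v}
\newcommand{\bv}{\mathbf v}
\newcommand{\bu}{\mathbf u}
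\newcommand{\bw}{\mathbf w}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Zcl}{Zcl}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{On Toric Quotients in the Affine Sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the Affine Sieve succeeds uniformly in congruence classes. On an orbit of any finitely generated group or semigroup of invertible rational matrices, it does so for all test polynomials if and only if the ambient homogeneous space has no torus as a quotient. The main tool is an exponential level of distribution for random matrix products which need not have a spectral gap. This also shows that the law conjectured by Kontorovich and Lagarias for prime factors on toric orbits holds almost surely, with their constant, along such products.
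\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Affine Sieve of Bourgain--Gamburd--Sarnak \cite{BGS} and Salehi Golsefidy--Sarnak \cite{SS} finds almost prime values of polynomials on orbits of matrix groups, under a hypothesis which excludes tori. Some such hypothesis has always been believed necessary. Our aim is to identify the right one, and to prove that it is both necessary and sufficient for a form of the problem which is uniform in congruence classes.

To be precise, let $\G\subset\GL_N(\Q)$ be a finitely generated semigroup containing the identity; it may be a group. Its Zariski closure $\bG=\Zcl(\G)$ is an algebraic group, with identity component $\bG^\circ$. Fix $\bv_0\in\Q^N$ and put
$$
\cO:=\G\cdot\bv_0 .
$$
A \emph{test polynomial} is an $f\in\Q[x_1,\dots,x_N]$ which vanishes identically on no irreducible component of $\Zcl(\cO)$. For a finite set $S$ of primes, let $\Omega_S(x)$ count, with multiplicity, the primes outside $S$ dividing the numerator of $x\in\Q$. Call $X\subset\cO$ \emph{$R$-saturated} if, for some finite $S$,
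$$
\Zcl\{\bv\in X:\Omega_S(f(\bv))\le R\}=\Zcl(X).
$$
The pair $(\cO,f)$ \emph{saturates} if $\cO$ is $R$-saturated for some $R$. The Fundamental Theorem of the subject reads as follows.

\begin{thm}[\cite{SS}]\label{thm:SS}
If $\G$ is a group and $\bG^\circ$ has no nontrivial character, then $(\cO,f)$ saturates for every test polynomial $f$.
\end{thm}

The appendix of \cite{SS} argues heuristically that tori destroy saturation. Kontorovich and Lagarias \cite{KL} made this quantitative. They showed that a product of $k$ independent random integers in $[1,C^n]$ almost surely has $\liminf\Omega/\log n=\beta_k$, where $\beta_1=0$ and, for $k\ge2$, $\beta_k\in(0,k)$ solves
\begin{equation}\label{eq:beta}
I(\beta_k)=1,\qquad I(b):=k-b+b\log(b/k).
\end{equation}
Their Toral Affine Sieve Conjecture predicts $\liminf\Omega(x_ny_n)/\log n\ge\beta_2=0.3733\ldots$ along infinite integral orbits $(x_n,y_n)=\g^n\bv_0$ of a hyperbolic matrix. Rigorous knowledge is much more limited. No failure of saturation has been proved, and the theorem of J\"arviniemi--Ter\"av\"ainen \cite{JT} that $2^n+5$ is almost always composite assumes more than GRH.

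\subsection{Main Theorem}\

We change two things in Theorem \ref{thm:SS}. First, we put the hypothesis on the orbit instead of the group. Say that $\cO$ \emph{has a toric quotient} if some nontrivial character of $\bG^\circ$, over $\C$, is trivial on the stabilizer of $\bv_0$ in $\bG^\circ$. Equivalently, $\bG^\circ\bv_0$ maps equivariantly onto a nontrivial torus.

Second, we ask for more. In Brun's theorem, the number of prime factors does not deteriorate on passing to an arithmetic progression. Accordingly, say that $(\cO,f)$ \emph{saturates uniformly} if there are $R$ and $q_0$ such that
$$
\cO(\bv_1,m):=\{\bv\in\cO:\bv\equiv\bv_1 \bmod m\}
$$
is $R$-saturated for all $\bv_1\in\cO$ and all square-free $m$ coprime to $q_0$. The set $S$ may depend on the class, but $R$ may not. The case $m=1$ is ordinary saturation.

\begin{thm}\label{thm:main}
For an orbit $\cO$ of a finitely generated semigroup in $\GL_N(\Q)$, the following are equivalent.
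\begin{enumerate}
\item The pair $(\cO,f)$ saturates uniformly for every test polynomial $f$.
\item The orbit $\cO$ has no toric quotient.
\end{enumerate}
\end{thm}

Even when there is a toric quotient, many polynomials are unaffected by it. Let $\bG_\infty$ be the last term of the lower central series of $\bG^\circ$.

\begin{thm}\label{thm:transverse}
Let $\cO$ be any orbit as above. If $f$ vanishes identically on no $\bG_\infty$-orbit in $\bG(\C)\bv_0$, then $(\cO,f)$ saturates uniformly.
\end{thm}

\begin{rmk}
Let $\G$ act on matrices by left multiplication, with $\bv_0$ the identity. Then Theorem \ref{thm:main} says that the hypothesis on $\bG^\circ$ in Theorem \ref{thm:SS} is necessary and sufficient for uniform saturation.
\end{rmk}

\begin{rmk}
The implication $(1)\Rightarrow(2)$ is the easier one, and it uses uniformity in an essential way. We do not exhibit a pair which fails to saturate in the original sense, and we do not prove the conjecture of \cite{KL}.
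\end{rmk}

\subsection{A Level of Distribution without Expansion}\

The proof of Theorem \ref{thm:SS} reaches a perfect subgroup by taking commutators, and then applies the expansion theorem of Salehi Golsefidy--Varj\'u \cite{SV}. A semigroup contains no commutators in general, and a solvable group does not expand. We therefore need a different source of equidistribution.

Let $\Sigma\subset\GL_N(\Q)$ be finite, and fix $g\in\Sigma$. Let $\Delta$ be the group generated by the elements $g^i\sigma g^{-i-1}$ with $\sigma\in\Sigma$, $i\in\Z$, and let $\bH=\bH_\Sigma:=\Zcl(\Delta)$. Call $\Sigma$ \emph{mixing} if
\begin{enumerate}
\item[(M1)] $\bH$ is the semidirect product of a connected, simply connected semisimple group with a normal unipotent group (either may be trivial), and
\item[(M2)] conjugation by $g$ on the vector group $\bH/[\bH,\bH]$ has no root of unity as an eigenvalue.
\end{enumerate}
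Draw $\sigma_1,\sigma_2,\dots$ independently from a fixed distribution with support $\Sigma$, and set
$$
\g_n:=\sigma_n\cdots\sigma_1,\qquad h_n:=\g_ng^{-n}\in\Delta .
$$
We measure equidistribution modulo $q$ by
$$
E(n,q):=\max_{y\in\bH(\Z/q)}\Big|\,|\bH(\Z/q)|\cdot\bP[h_n\equiv y \bmod q]-1\Big| .
$$

\begin{thm}\label{thm:level}
If $\Sigma$ is mixing, there are $\delta>0$ and $q_0$ such that, for every $B\ge1$,
\begin{equation}\label{eq:level}
\sum_{\substack{q\le e^{\delta n}\ \text{\rm square-free}\\ (q,q_0)=1}}\frac{B^{\omega(q)}}{q}\,E(n,q)\ \ll_B\ \exp(-n^{1/5}).
\end{equation}
\end{thm}

\begin{rmk}
Given (M1), condition (M2) is also necessary. If it fails, the image of $h_n$ in a nonzero quotient of $\bH/[\bH,\bH]$ takes only $n^{O(1)}$ values, so $E(n,p)\ge1$ for all primes $p>n^{O(1)}$.
\end{rmk}

When $\bH$ is perfect, Theorem \ref{thm:level} follows from \cite{SV}, which we use. The one-dimensional case is close to work of Dartyge--Mauduit \cite{DM} and Konyagin \cite{Kon} on integers with missing digits. Mixing for almost all moduli goes back to Chung--Diaconis--Graham \cite{CDG}, and was extended to hyperbolic matrices in $\GL_d(\Z)$ by Dubail--Massouli\'e \cite{DuM}. Our abelian estimate adapts the coding and high moment arguments of these papers. For untwisted walks on nilpotent groups, mixing is reduced to the abelianization in \cite{HH}. The main new step here is such a reduction for twisted walks and exponentially large composite moduli.

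\subsection{Consequences}\

Theorem \ref{thm:level} also turns the model of \cite{KL} into a statement about actual matrix products. Write $\omega(x)$ for the number of distinct primes dividing the numerator of $x$. Lower bounds for $\omega$ apply to $\Omega$ as well.

\begin{thm}\label{thm:law}
Let $\Sigma$ be mixing, and let $F=F_1\cdots F_k$ be a product of rational polynomials in the matrix entries. Suppose that for all large $n$, the zero sets of $F_1,\dots,F_k$ in $\bH g^n$ are $k$ distinct, geometrically irreducible hypersurfaces. Then with probability one,
\begin{equation}\label{eq:law}
\liminf_{n\to\infty}\frac{\omega(F(\g_n))}{\log n}\ \ge\ \beta_k .
\end{equation}
If moreover $F$ vanishes identically on no coset $\bH x$ with $x\in\Zcl\langle\Sigma\rangle(\C)$, then equality holds with probability one.
\end{thm}

For perfect groups, the typical size of $\omega$ is given by Kowalski's Erd\H{o}s--Kac theorem \cite{Kow}, whereas \eqref{eq:law} concerns the extremes along a whole trajectory. We record two special cases. In the first, a toric orbit is perturbed as rarely as we please.

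\begin{thm}\label{thm:kick}
Let $\g\in\GL_2(\Q)$ have no root of unity as an eigenvalue, and let $\bv_0,\bw\in\Q^2$ with $\bw,\g\bw$ linearly independent. Fix $0<\tau<1$. Define $\bv_n=(x_n,y_n)$ by taking, independently at each step, $\bv_{n}=\g\bv_{n-1}+\bw$ with probability $\tau$, and $\bv_{n}=\g\bv_{n-1}$ otherwise. Then with probability one,
$$
\liminf_{n\to\infty}\frac{\omega(x_ny_n)}{\log n}=\beta_2 .
$$
\end{thm}

\begin{thm}\label{thm:cf}
Let $a_1,a_2,\dots$ be independent copies of a non-constant, bounded, positive integer random variable, and let $p_n/q_n$ be the convergents of $[0;a_1,a_2,\dots]$. Then with probability one,
$$
\liminf_{n\to\infty}\frac{\omega(p_nq_n)}{\log n}=\beta_2 .
$$
\end{thm}

\subsection{Organization}\

Section \ref{sec:ex} illustrates the statements. In \S\ref{sec:main} we deduce Theorems \ref{thm:main} and \ref{thm:transverse} from Theorem \ref{thm:level}, which is proved in \S\ref{sec:level}. The consequences are derived in \S\ref{sec:law}.

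\subsection{Notation}\

We write $e(t)=e^{2\pi it}$ and set $\omega(0)=\Omega_S(0)=\infty$. The positive constants $c,C$, and all implied constants, may depend on the fixed data and may vary from line to line. The even integer $q_0$ is enlarged finitely often in each proof. It is always taken so that the groups, maps and identities under discussion are defined over $\Z[1/q_0]$, the relevant matrices are invertible over this ring, and connected groups have smooth connected reductions at $p\nmid q_0$.

\section{Examples}\label{sec:ex}

\begin{Ex}
Let $\cO=\{2^n:n\ge0\}$ and $f(x)=x-1$. If $m$ is a primitive prime divisor of $2^M-1$, then $\cO(1,m)=\{2^{Mj}:j\ge0\}$. For large $j$, each $d\mid M$ contributes to $2^{Mj}-1$ a primitive prime divisor of $2^{dj}-1$, and this prime exceeds $j$. No single $R$ can serve for all $M$. This is the model for \S\ref{sec:nec}.
\end{Ex}

\begin{Ex}
Let $\Sigma$ consist of the three affine maps sending $(x,y,z)$ to
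$$
(2x,\,3y,\,6z),\qquad(2x+1,\,3y,\,6z+3y),\qquad(2x,\,3y+1,\,6z),
$$
viewed in $\GL_4(\Q)$, and let $g$ be the first. They generate a free semigroup with no nontrivial unipotent element. Its Zariski closure is solvable and maps onto a two-dimensional torus, so neither Theorem \ref{thm:SS} nor expansion applies. However, $\bH$ is the Heisenberg group, and $g$ has eigenvalues $2,3$ on its abelianization, so $\Sigma$ is mixing. Since $\bH$ is transitive on affine $3$-space, the orbit of the origin has no toric quotient. Every nonzero $f(x,y,z)$ therefore saturates uniformly.
\end{Ex}

\begin{Ex}
Let $\G$ be Zariski dense in $\GL_2$. Its nonzero orbits in the plane have no toric quotient. The orbit of the identity matrix does have one, given by the determinant. Here $\bG_\infty=\SL_2$, and Theorem \ref{thm:transverse} covers every $f$ with no factor $\det-t$, $t\in\C^\times$.
\end{Ex}

\begin{Ex}
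Consider the orbit of $(1,1,0)$ under the two maps $(x,y,z)\mapsto(2x,3y,2z+\epsilon)$, $\epsilon\in\{0,1\}$. The irreducible polynomial $f=(x-1)z+y-1$ vanishes on just one $\bG_\infty$-orbit, the line $x=y=1$. Its values are multiples of $\gcd(2^n-1,3^n-1)$. Saturation would force this gcd to have bounded $\Omega_S$ infinitely often. That is a weak form of the Ailon--Rudnick conjecture \cite{AR}, and to our knowledge it is open.
\end{Ex}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:transverse}}\label{sec:main}

\subsection{Three facts about Zariski density}\

\begin{lem}\label{lem:dense}
Let $\G\subset\GL_N(\Q)$ be a semigroup, not necessarily finitely generated, with closure $\bG$.
\begin{enumerate}
\item If $\G$ is a group, it has a finitely generated subgroup which is dense in $\bG$.
\item If $\G'$ has finite index in the group generated by $\G$, then $\Zcl(\G\cap\G')\supset\bG^\circ$.
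\item If $\bG$ is connected, there are $a_1,\dots,a_r\in\G$ such that $\{a_1^{u_1}\cdots a_r^{u_r}:u_i\in M\Z\}$ is dense in $\bG$ for every $M\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose a finitely generated subgroup whose closure has maximal dimension, and let $\bM$ be the identity component of that closure. Adding finitely many generators does not change $\bM$. So $\bM$ is normal in $\bG$, and the image of $\G$ in $(\bG/\bM)(\Q)$ is locally finite. By Minkowski's bound for finite groups of rational matrices, this image is finite. Now adjoin representatives for it.

(2) For some $M\ge1$ we have $\g^M\in\G'$ for all $\g\in\G$, and the $M$-th power map on $\bG^\circ$ is dominant.

(3) Let $\bM_a$ be the identity component of $\Zcl\langle a\rangle$. The groups $\bM_a$, $a\in\G$, generate a closed subgroup $\bG'$, which equals a finite product $\bM_{a_1}\cdots\bM_{a_r}$ \cite[\S2.2]{Bor}. The eigenvalues of $a$ lie in a number field of degree at most $N!$. Hence for some $M_0=M_0(N)$ the eigenvalues of $a^{M_0}$ generate a torsion-free group, so $a^{M_0}\in\bM_a$. By density $x^{M_0}\in\bG'$ for all $x\in\bG$, and thus $\bG'=\bG$. Finally, $\Zcl\langle a^M\rangle\supset\bM_a$ for all $M$.
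\end{proof}

\subsection{Construction of a mixing set}\

In this subsection and the next, $\bG$ is connected, and the derived group $\bL$ of a Levi subgroup is simply connected. We let $\G$ be a Zariski dense subsemigroup of a finitely generated group $\G^*\subset\bG(\Q)$, and put $\bH=\bG_\infty$.

The group $\bH$ contains $\bL$ and lies in $[\bG,\bG]\subset\bL\cdot R_u(\bG)$, so it satisfies (M1). The quotient is connected and nilpotent, so
$$
\bG/\bH=\bT\times\bU
$$
with $\bT$ a torus and $\bU$ unipotent. Let $\pi:\bG\to\bU$ be the projection.

\begin{lem}\label{lem:Sigma}
There is a mixing set $\Sigma\subset\G$ with $\bH_\Sigma=\bH$.
\end{lem}

\begin{proof}
Let $\bM\subset\bH$ be the closure of the group generated by all $ab^{-1}$ with $a,b\in\G$ and $a\equiv b\bmod\bH$. Since $\g ab^{-1}\g^{-1}=(\g a)(\g b)^{-1}$, this group is normalized by $\G$, hence by $\bG$. By Mal'cev and Neumann--Taylor \cite{Mal,NT}, for each $s$ there are words $X,Y$ \emph{without inverses} such that a group satisfies $X=Y$ exactly when it is nilpotent of class at most $s$. Take $s$ at least the class of $\bG/\bH$. Then $XY^{-1}\in\bM$ for arguments in $\G$, and by density for arguments in $\bG$. Thus $\bG/\bM$ is nilpotent, and $\bM=\bH$.

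Start with a one-element set $\Sigma_0\subset\G$. Given a finite $\Sigma_i\subset\G$ inside one coset of $\bH$, let $\bM_i=\Zcl\langle\Sigma_i\Sigma_i^{-1}\rangle$ and pick $g_i\in\Sigma_i$. If $\bM_i\ne\bH$, there is a pair $a,b$ as above with $ab^{-1}\notin g_i^{-1}\bM_ig_i$. Put $\Sigma_{i+1}=\Sigma_i\cdot\{a,b\}$, so that $\bM_{i+1}\supsetneq\bM_i$. Lemma \ref{lem:dense}(1), applied to the union of the groups $\langle\Sigma_i\Sigma_i^{-1}\rangle$, shows that this process stops. Hence $\bM_i=\bH$ for some $i$. For any $\g\in\G$, the set $\Sigma=\g\Sigma_i$ then has $\bH_\Sigma=\bH$.

It remains to arrange (M2) for $g=\g g_i$. The group $\bG$ acts on $\bH/[\bH,\bH]$ through $\bT\times\bU$, so the eigenvalues are given by finitely many characters $\chi$. None is trivial, since $[\bG,\bH]=\bH$. On $\bG(\Q)$ they take values in a fixed number field, which has finitely many roots of unity. By density we can choose $\g$ so that every $\chi(\g g_i)$ avoids these.
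\end{proof}

\subsection{Sieving on a coset}\label{sec:coset}\

As in \cite{SS}, we separate a function into its content and its primitive part. Given $F\in\Q[\bG]$, write
$$
F(hx)=\sum_i e_i(h)c_i(x)\qquad(h\in\bH,\ x\in\bG),
$$
with $e_i\in\Q[\bH]$ linearly independent. They stay independent modulo $p\nmid q_0$. If $x\in\bG(\Z[1/q_0])$ and $F$ does not vanish on $\bH x$, let $d(x)$ be a greatest common divisor of the $c_i(x)$ in $\Z[1/q_0]$, and put $F_x(h)=F(hx)/d(x)$. This function has bounded degree and is nonzero modulo every $p\nmid q_0$. By the Lang--Weil estimates \cite{LW}, the proportion $\rho_x(p)$ of $\bH(\F_p)$ on which it vanishes satisfies
\begin{equation}\label{eq:rho}
\rho_x(p)\le\kappa/p\le1/2\qquad(p\nmid q_0).
\end{equation}
Here $\kappa\ge1$ and $q_0$ depend on $F$ but not on $x$.

\begin{prop}\label{prop:sat}
Let $F\in\Q[\bG]$. Suppose there is a nonzero $P\in\Q[\bU]$ such that $P(\pi(x))=0$ whenever $x\in\bG(\C)$ and $F$ vanishes on $\bH x$. Then there are $R,q_0$ with the following property. For all $x_1\in\G^*$ and all square-free $m$ coprime to $q_0$, there is a finite $S$ such that
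$$
\{\g\in\G:\ \g\equiv1\bmod m,\ \ \Omega_S(F(\g x_1))\le R\}
$$
is Zariski dense in $\bG$.
\end{prop}

\begin{proof}
By the Nullstellensatz, we may replace $P$ by a power so that $P\circ\pi$ lies in the ideal of the $c_i$. Then $d(x)$ divides $P(\pi(x))$ in $\Z[1/q_0]$. Take $\Sigma$ and $g$ from Lemma \ref{lem:Sigma}. Given a nonzero $F'\in\Q[\bG]$, we must find a point of the above set at which $F'\neq0$, with $S$ independent of $F'$.

\emph{Step 1: the sieve.} Let $x\in\G^*$ with $P(\pi(x))\ne0$. For square-free $q$ coprime to $q_0m$, and with $\rho_x$ extended multiplicatively,
$$
\Big|\bP[h_n\equiv1\bmod m,\ q\mid F_x(h_n)]-\frac{\rho_x(q)}{|\bH(\Z/m)|}\Big|\le\rho_x(q)E(n,qm).
$$
By \eqref{eq:rho} and Theorem \ref{thm:level}, these errors sum to $O_m(\exp(-n^{1/5}))$ over $q\le e^{\delta n/2}$. Apply the fundamental lemma of the sieve in dimension $\kappa$ \cite[Lemma 6.3]{IK}. It gives a $\delta'=\delta'(\delta,\kappa)>0$ such that, for $n\ge n_0(m)$ and uniformly in $x$, the event
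\begin{equation}\label{eq:sifted}
h_n\equiv1\bmod m,\qquad p\nmid F_x(h_n)\ \text{ for all }p<e^{\delta'n},\ p\nmid q_0m
\end{equation}
has probability $\gg_m n^{-\kappa}$.

Next let $a\in\G^*$ with $F'(a)\neq0$. Reduce the primitive part $F'_a$ modulo a prime $p\asymp n^{\kappa+1}$. Since $E(n,p)\ll1$ by \eqref{eq:level}, the bound \eqref{eq:rho} for $F'$ gives
$$
\bP[F'(h_na)=0]\ll_{F'}n^{-\kappa-1}.
$$
So for $n\ge n_0(m,F')$, some outcome satisfies both \eqref{eq:sifted} and $F'(h_na)\ne0$.

\emph{Step 2: the choice of coset.} Take $a_1,\dots,a_r$ from Lemma \ref{lem:dense}(3), put $a_0=g$, and write $a(\bu)=a_0^{u_0}a_1^{u_1}\cdots a_r^{u_r}$. Choose $M$ so that all $a_i^M\equiv1\bmod m$, and so that the eigenvalues of all the $a_i^M$ together generate a torsion-free group. Since $\bU$ is unipotent,
$$
\phi(\bu):=P\big(\pi(a(\bu)x_1)\big)
$$
is a polynomial in $\bu$, of degree at most some $d_0$ independent of $x_1$. By density, $\phi(\bu^*)\ne0$ for some $\bu^*\in M\Z^{r+1}$. Let $S$ consist of the primes up to $2d_0$, together with those dividing $q_0m$, the numerator of $\phi(\bu^*)$, or the denominator of a coefficient of $\phi$. This set does not depend on $F'$.

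The function $\bu\mapsto F'(a(\bu^*+\bu))$ on $M\Z^{r+1}$ is not identically zero. In each variable it satisfies a linear recurrence which can be run in both directions, so it cannot vanish on a large box. Hence it is nonzero at some $\bu\in M\Z^{r+1}$ with $0<u_i\le2u_0$ for all $i$. Now $t\mapsto F'(a(\bu^*+t\bu))$ is a nonzero, non-degenerate linear recurrence sequence. By the Skolem--Mahler--Lech theorem it has finitely many zeros.

The polynomial $t\mapsto\phi(\bu^*+t\bu)$ has $S$-integral coefficients, and its value at $0$ is an $S$-unit. Brun's sieve therefore gives infinitely many $t\ge1$ with
$$
\Omega_S(\phi(\bu^*+t\bu))\le R_1,
$$
where $R_1$ depends only on $d_0$.

\emph{Step 3: conclusion.} Take such a $t$, very large, and put $a=a(\bu^*+t\bu)$, $x=ax_1$ and $n=u_0^*+tu_0$. Choose $h_n$ as in Step 1, and let
$$
\g=h_na=\g_n\prod_{i=1}^r a_i^{u_i^*+tu_i}.
$$
The exponents lie in $[1,3n]$, so $\g\in\G$. Also $\g\equiv1\bmod m$ and $F'(\g)\ne0$. For large $t$, the numerator of $F(\g x_1)=d(x)F_x(h_n)$ is at most $e^{Cn}$ in absolute value, with $C$ independent of $x_1$, $m$ and $F'$. By \eqref{eq:sifted}, $\Omega_S(F(\g x_1))\le R_1+C/\delta'$.
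\end{proof}

\subsection{Proof of sufficiency}\

We return to the setting of \S1, and prove Theorem \ref{thm:transverse} together with $(2)\Rightarrow(1)$ of Theorem \ref{thm:main}. A Levi decomposition over $\Q$ provides a central $\Q$-isogeny $\iota:\tilde\bG\to\bG^\circ$, where $\tilde\bG$ is connected and its Levi subgroups have simply connected derived group. The quotient $\bG^\circ(\Q)/\iota(\tilde\bG(\Q))$ embeds in $H^1(\Q,\ker\iota)$, which is abelian of finite exponent. So if $\G^\pm$ is the group generated by $\G$, then $\G'=\G^\pm\cap\iota(\tilde\bG(\Q))$ has finite index in $\G^\pm$. Write $\G^\pm=\bigcup_j\G'y_j$.

Let $\tilde\G^*$ and $\tilde\G$ be the preimages in $\tilde\bG(\Q)$ of $\G'$ and $\G\cap\G'$. The first is a finitely generated group, and the second is dense by Lemma \ref{lem:dense}(2). We check the hypothesis of Proposition \ref{prop:sat} for the nonzero functions
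$$
F_j(x)=f(\iota(x)y_j\bv_0)
$$
on $\tilde\bG$. Let $Z_j$ be the closed set of $x$ such that $F_j$ vanishes on $\tilde\bG_\infty x$. In Theorem \ref{thm:transverse} this set is empty, since $\iota(\tilde\bG_\infty)=\bG_\infty$, and we take $P=1$.

Suppose instead that $\cO$ has no toric quotient, a property which does not depend on the base point. The stabilizer of $y_j\bv_0$ in $\tilde\bG$ contains $\ker\iota$, so no nontrivial character of $\tilde\bG$ kills it. Its image in $\tilde\bG/\tilde\bG_\infty=\bT\times\bU$ therefore projects onto $\bT$, and contains $\bT$ by the Jordan decomposition. Now $Z_j$ is invariant under this stabilizer and under $\tilde\bG_\infty$. So it is the preimage of a proper closed subset of $\bU$ defined over $\Q$, and $P$ exists.

Given $\bv_1\in\cO$, write $\bv_1=\iota(x_1)y_j\bv_0$ with $x_1\in\tilde\G^*$. Proposition \ref{prop:sat} produces points $\bv=\iota(\g)\bv_1\in\cO(\bv_1,m)$ with $\Omega_S(f(\bv))\le R$ which are dense in $\bG^\circ\bv_1$. As there are finitely many $j$, we may take $R$ and $q_0$ independent of $\bv_1$. A congruence class in $\cO$ meets finitely many $\bG^\circ$-orbits. Applying the above to one of its points in each of them shows that it is $R$-saturated. \qed

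\subsection{Proof of necessity}\label{sec:nec}\

Let $\chi$ be a nontrivial character of $\bG^\circ$, defined over a number field $K$, which kills the stabilizer of $\bv_0$. Then $\psi(x\bv_0)=\chi(x)$ is a non-constant regular function on $Y=\bG^\circ\bv_0$. Choose $a,b\in K[x_1,\dots,x_N]$ with $a=\psi b$ on $Y$ and $b(\bv_0)\neq0$. Let $f$ be the norm from $K$ to $\Q$ of $a-b$. After adding a suitable polynomial which vanishes on $Y$, it is a test polynomial, and
\begin{equation}\label{eq:fnorm}
f(\bv)=N_{K/\Q}(b(\bv))\,N_{K/\Q}(\psi(\bv)-1)\qquad(\bv\in\cO\cap Y).
\end{equation}
The set $\cO\cap Y$ lies in finitely many orbits of $\G^\pm\cap\bG^\circ$. So $\psi(\cO\cap Y)$ lies in a finitely generated group $\mathcal E\subset K^\times$.

Let $R$ and $q_0$ be given, and let $M$ be square-free with more than $R$ divisors. We now use the argument behind Chevalley's congruence subgroup theorem \cite{Che}. For a prime $\ell\mid M$, the group $\mathcal E/(\mathcal E\cap K^{\times\ell})$ is finite. If $z$ represents a nontrivial class, then $X^\ell-z$ is irreducible, so by Chebotarev's theorem $z$ is not an $\ell$-th power modulo infinitely many primes $\mathfrak p$. Choose one such $\mathfrak p$ for each $\ell$ and each nontrivial class. We take it coprime to $q_0$, to $b(\bv_0)$, to the generators of $\mathcal E$, and to all denominators in $a$, $b$ and $\cO$. Let $m$ be the product of the distinct rational primes below the chosen $\mathfrak p$.

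If $\bv\in\cO(\bv_0,m)\cap Y$, then $\psi(\bv)\equiv1$ modulo each chosen $\mathfrak p$. Hence $\psi(\bv)$ is an $\ell$-th power for every $\ell\mid M$, that is, $\psi(\bv)=u^M$ with $u\in K^\times$. Thus
$$
\psi(\bv)-1=\prod_{d\mid M}\Phi_d(u),
$$
where $\Phi_d$ is the $d$-th cyclotomic polynomial. Let $S$ be any finite set of primes. Enlarging it only decreases $\Omega_S$, so we may assume that $\mathcal E$ consists of $S$-units and that $b$ is $S$-integral on $\cO$. If $\Phi_d(u)$ is an $S$-unit, then so are $u$ and $u-\zeta_d$ in $K(\zeta_d)$. By the Siegel--Mahler theorem on unit equations, this leaves finitely many $u$. For all other $u$, \eqref{eq:fnorm} gives $\Omega_S(f(\bv))>R$.

So the points of $\cO(\bv_0,m)\cap Y$ with $\Omega_S(f(\bv))\le R$ lie in finitely many level sets of $\psi$. On the other hand, $\Zcl(Y)$ is a component of $\Zcl(\cO(\bv_0,m))$ by Lemma \ref{lem:dense}(2), and it is not contained in the closure of another $\bG^\circ$-orbit in $\bG\bv_0$. Hence $\cO(\bv_0,m)$ is not $R$-saturated. \qed

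\section{Proof of Theorem \ref{thm:level}}\label{sec:level}

\subsection{Removing the perfect part}\

Let $\bK$ be the last term of the derived series of $\bH$. By (M1), $\bK$ is connected, perfect and simply connected, and $\bV=\bH/\bK$ is unipotent. A high enough derived subgroup of $\Delta$ is dense in $\bK$. So by Lemma \ref{lem:dense}(1), some finitely generated $\Delta_0\subset\Delta$ has closure $\bK$. After conjugating it by a power of $g$, we may assume $\Delta_0\subset\langle\Sigma^r\Sigma^{-r}\rangle$ for some $r$.

Let $q$ be square-free and coprime to $q_0$. Strong approximation \cite{Nor} says that $\Delta_0$ maps onto $\bK(\Z/q)$. By \cite[Theorem 1]{SV}, the resulting Cayley graphs form a family of expanders, because $\bK$ is perfect. Consider a unitary representation of $\langle\bH(\Z/q),g\rangle$ with no $\bK(\Z/q)$-fixed vector. Each unit vector $v$ is moved a distance $\gg1$ by a generator of $\Delta_0$, hence by some $ab^{-1}$ with $a,b\in\Sigma^r$. Thus $\|a^{-1}v-b^{-1}v\|\gg1$, and the averaging operator $\bE[\g_r]$ has norm at most $1-c$.

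Apply this in the regular representation, where the fixed vectors of the normal subgroup $\bK(\Z/q)$ form an invariant subspace. We get
\begin{equation}\label{eq:EV}
E(n,q)\le E_\bV(n,q)+O(q^{N^2}e^{-cn}),
\end{equation}
where $E_\bV$ is defined like $E$ for the image of $h_n$ in $\bV$. The last term is acceptable in \eqref{eq:level} when $\delta$ is small.

From now on we work in $\bV$, and assume $D=\dim\bV\ge1$. Let $\alpha$ denote conjugation by $g$. Then $h_n$ has the law of
\begin{equation}\label{eq:twist}
s_0\,\alpha(s_1)\cdots\alpha^{n-1}(s_{n-1}),
\end{equation}
where the $s_i$ are independent copies of $\sigma_1g^{-1}$.

Let $\fv$ be the Lie algebra of $\bV$ over $\Z[1/q_0]$, with lower central series $\fv=\fv_1\supset\fv_2\supset\cdots$. We may assume that the $\fv_j$ are direct summands and that all primes up to $D^2$ divide $q_0$. Then $\log$ identifies $\bV(\Z/q)$ with $\fv/q\fv$. A \emph{frequency} is a homomorphism $\xi:\fv\to\R/\Z$ of finite order. At most $Q^{D+1}$ frequencies have order up to $Q$. Fourier inversion gives
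\begin{equation}\label{eq:Fourier}
E_\bV(n,q)\le\sum_{\xi\ne0,\ \ord\xi\mid q}|\hat h_n(\xi)|,\qquad\hat h_n(\xi):=\bE\,e(\xi(\log h_n)).
\end{equation}

\subsection{Analysis of the abelian frequencies}\

A frequency $\theta$ is \emph{abelian} if it factors through $W=\fv/\fv_2$. We use a bar for the image in $W$ of an element of $\bV$. Let $d$ be the rank of $W$, let $A$ be the map induced on it by $\alpha$, and let $w_\sigma$ be the image of $\sigma g^{-1}$. Since $\Delta$ is dense, we may assume by Cayley--Hamilton that the $A^iw_\sigma$ with $0\le i<d$ span $W$. Put
$$
t_i(\theta)=\big(\theta(A^iw_\sigma)\big)_{\sigma\in\Sigma}\in(\R/\Z)^\Sigma,
$$
and let $\|\cdot\|$ be the sup-distance from $0$ on this torus.

\begin{lem}\label{lem:window}
There are $\vep_0,C_0>0$ such that, if $\theta\ne0$ is abelian of order at most $Q$, then any $\lceil C_0\log Q\rceil$ consecutive indices include one with $\|t_i(\theta)\|\ge\vep_0$.
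\end{lem}

\begin{proof}
Let $\sum_{j\le d}m_jX^j\in\Z[X]$ be a nonzero multiple of the characteristic polynomial of $A$, and let $\vep_0=1/\sum|m_j|$. Suppose that $\|t_i\|<\vep_0$ for $L>d$ consecutive indices. Composing $\theta$ with a power of $A$, we may take these to be $0\le i<L$. The relation $\sum m_jt_{i+j}=0$ holds modulo one. By the choice of $\vep_0$, it holds exactly for the real lifts of size less than $\vep_0$.

Multiply a suitable coordinate by $\ord\theta$. This gives integers $u_0,\dots,u_{L-1}$, bounded by $Q$, which satisfy the recurrence and have $(u_0,\dots,u_{d-1})\ne0$. Extend them to an infinite solution. Let $\mu(X)$ be its minimal polynomial and $\lambda$ a root of $\mu$. Applying $\mu(X)/(X-\lambda)$ as a shift operator produces a geometric progression $u_i'=u_0'\lambda^i$ with $u'_0\neq0$.

There are finitely many possible operators. So $u_0'$ and $u'_{L-d}$ have logarithmic Weil height $O(\log Q)$, and hence so does $\lambda^{L-d}$. By (M2) and Kronecker's theorem, $\lambda$ has positive height. Thus $L\ll\log Q$.
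\end{proof}

\begin{lem}\label{lem:abelian}
For $Q\ge2$ and $\ell\ge1$,
$$
\Lambda(\ell,Q):=\sum_{\substack{\theta\ \text{\rm abelian}\\ \ord\theta\le Q}}|\hat h_\ell(\theta)|\ \le\ \exp\big(Ce^{-c\ell/\log Q}\log Q\big).
$$
\end{lem}

\begin{proof}
Partition $(\R/\Z)^\Sigma$ into the central cell $\{\|t\|<\vep_0/2\}$ and $J$ other cells of diameter less than $\vep_0$. Let $L=\lceil2C_0\log Q\rceil$. A difference of two of our frequencies has order at most $Q^2$. So by Lemma \ref{lem:window}, $\theta$ is determined by the cells of $t_i(\theta)$ on any window of $L$ consecutive indices.

By \eqref{eq:twist}, $\hat h_\ell(\theta)=\prod_{i<\ell}\bE\,e(\theta(A^iw_{\sigma_1}))$. Since $w_g=0$, the $i$-th factor has modulus at most $e^{-c}$ when $t_i(\theta)$ is not central. Take $T=\lfloor\ell/L\rfloor$ disjoint windows, and let $N_\nu(\theta)$ count the non-central indices in the $\nu$-th. The inequality of arithmetic and geometric means gives
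$$
\Lambda(\ell,Q)\le\sum_\theta\prod_{\nu\le T}e^{-cN_\nu(\theta)}\le\max_\nu\sum_\theta e^{-cTN_\nu(\theta)}\le(1+Je^{-cT})^L .
$$
The final bound also holds when $T=0$, by counting, and the lemma follows.
\end{proof}

We shall cut \eqref{eq:twist} into independent \emph{blocks} $b_1,b_2,\dots$ of length $\ell$. Each is the image of a copy of $h_\ell$ under a power of $\alpha$, and $\alpha$ permutes the abelian frequencies of each order. This has two consequences for a block $b$. First, if $q\le Q$, then
\begin{equation}\label{eq:flat}
\bP[\bar b\equiv w\bmod q]\le\Lambda(\ell,Q)\,q^{-d}\qquad(w\in W).
\end{equation}
Second, for any function $\psi$ with $|\psi|\le1$,
\begin{equation}\label{eq:LS}
\sum_{\theta\ \text{abelian},\ \ord\theta\le Q}\big|\bE\,\psi(b)e(\theta(\bar b))\big|^2\le\Lambda(\ell,Q^2).
\end{equation}
Indeed, the right side bounds every absolute row sum in the Gram matrix of the random variables $e(\theta(\bar b))$.

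\subsection{Analysis of the deeper frequencies}\

Condition (M2) says nothing about the action of $g$ on $\fv_2$, where it may have the eigenvalue $1$. Cancellation there comes from the multilinearity of the group law. Put $L_*=2^{D+1}$.

\begin{lem}\label{lem:deep}
Let $2\le j\le D$. Let $\xi$ have square-free order $q\le Q$ and vanish on $\fv_{j+1}$, and let $q_j$ be the order of its restriction to $\fv_j$. Let $\xi'$ be any frequency, of order $q'$. If $m,\ell\ge1$ and $n\ge mL_*\ell$, then
$$
|\hat h_n(\xi+\xi')|\le\Big(\big(q'^D\Lambda(\ell,Q)\big)^{L_*}\,q_j^{-1/2^{j+1}}\Big)^m .
$$
\end{lem}

\begin{proof}
Write out, as a word, the product over $\nu=1,\dots,m$ of the iterated group commutators of letters $z_{1,\nu},\dots,z_{j,\nu}$. It has length $s\le mL_*$. Give position $i$ the \emph{color} $a\in\{1,\dots,j\}$ if it is occupied by some $z_{a,\nu}^{\pm1}$. This word is used only to organize the blocks.

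Write $h_n=b_1\cdots b_sy$ and condition on $y$. Split into $q'^{Ds}$ cases according to the residues of the $b_i$ modulo $q'$. In each case $\xi'(\log h_n)$ is constant, so it suffices to prove
\begin{equation}\label{eq:goal}
\Big|\bE\,e\big(\xi(\log(b_1\cdots b_sy))\big)\prod_i\psi_i(b_i)\Big|\le\Lambda(\ell,Q)^s\,q_j^{-m/2^{j+1}}
\end{equation}
whenever all $|\psi_i|\le1$.

For each $i$ and each $w\in W/qW$, sample independently an element $b_i(w)$ from the law of $b_i$ given $\bar b_i\equiv w$. If this event is null, take any lift of $w$. Condition on these samples. By \eqref{eq:flat}, the expectation becomes $\Lambda(\ell,Q)^s$ times an average of the same shape over independent \emph{uniform} $w_i\in W/qW$, with $b_i=b_i(w_i)$ and with new weights bounded by one.

Expand the logarithm by the Baker--Campbell--Hausdorff formula. Terms of degree above $j$ are killed by $\xi$. A remaining term which involves all $j$ colors contains exactly one variable of each color, does not contain $y$, and depends only on the $w_i$. So these terms contribute a multilinear form $\mathcal B(Y_1,\dots,Y_j)$, where $Y_a$ is the tuple of $w_i$ of color $a$. Every other term, and every weight, is independent of at least one $Y_a$. Apply Cauchy--Schwarz once for each color to remove them. The average is then at most $\operatorname{bias}(\mathcal B)^{1/2^j}$ in modulus, where
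$$
\operatorname{bias}(\mathcal B)=\bE\,e(\mathcal B(Y_1,\dots,Y_j)).
$$

For any $a$, the bias is the probability, over the other variables, that $\mathcal B$ vanishes identically in $Y_a$. So it cannot decrease when the variables are restricted to subgroups; compare \cite{Lov}. Restrict to $w_i=\pm x_{a,\nu}$ when position $i$ carries $z_{a,\nu}^{\pm1}$, where the $x_{a,\nu}\in W/qW$ are free. This substitution turns the formal product of exponentials into our product of commutators. Hence $\mathcal B$ becomes
$$
\sum_{\nu=1}^m\xi\big([x_{1,\nu},\dots,x_{j,\nu}]\big),
$$
with iterated Lie brackets. The bias of this form factors over $\nu$ and over $p\mid q$. For $p\mid q_j$ the corresponding $j$-linear form over $\F_p$ is nonzero, since $j$-fold brackets span $\fv_j$. Its bias is at most $(j-1)/p\le p^{-1/2}$ by the Schwartz--Zippel lemma. Therefore $\operatorname{bias}(\mathcal B)\le q_j^{-m/2}$, which gives \eqref{eq:goal}.
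\end{proof}

\subsection{Summing over the moduli}\

All frequencies $\xi$ in the following sums have square-free order.

\begin{prop}\label{prop:sum}
There is a $\delta>0$ such that, for large $n$,
\begin{align}
\sum_{1<\ord\xi\le\exp(n^{1/4})}|\hat h_n(\xi)|&\ll\exp(-n^{1/2}),\label{eq:small}\\
\sum_{\ord\xi\le Q}|\hat h_n(\xi)|&\ll Q^{1/2}\qquad(2\le Q\le e^{\delta n}).\label{eq:large}
\end{align}
\end{prop}

\begin{proof}
For \eqref{eq:small}, put $Q=\exp(n^{1/4})$. The nonzero abelian frequencies contribute at most $\Lambda(n,Q)-1\ll\exp(-cn^{3/4})$. For any other $\xi$, take the largest $j$ with $\xi|_{\fv_j}\ne0$. Use Lemma \ref{lem:deep} with $\xi'=0$, $\ell=\lfloor n^{1/3}\rfloor$ and $m=\lfloor n/(L_*\ell)\rfloor$. Here $\Lambda(\ell,Q)=1+o(1)$ and $q_j\ge2$, so $|\hat h_n(\xi)|\le\exp(-cn^{2/3})$. Summing over at most $Q^{D+1}$ frequencies gives \eqref{eq:small}.

For \eqref{eq:large}, put
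$$
\eta=\frac{2^{-D-2}}{(2D+1)L_*}.
$$
By Lemma \ref{lem:abelian} we can choose $\ell\ll\log Q$ with $\Lambda(\ell,Q^2)\le Q^{\eta^{D+1}}$. Decompose $\xi$ into components $\xi_p$ of prime order. The \emph{depth} of $\xi_p$ is the largest $j$ with $\xi_p|_{\fv_j}\ne0$. Let $q_j$ be the product of the primes of depth $j$. There are two cases.

Suppose that $q_j\ge Q^{\eta^j}$ for some $j\ge2$, and take the largest such $j$. Let $\xi'$ collect the components of depth greater than $j$, so that $\ord\xi'\le Q^{2\eta^{j+1}}$. Lemma \ref{lem:deep}, applied to $\xi-\xi'$ and $\xi'$, gives
$$
|\hat h_n(\xi)|\le Q^{m\eta^j((2D+1)L_*\eta-2^{-j-1})}\le Q^{-m\eta^D2^{-D-2}}\le Q^{-D-1}
$$
for a large constant $m$. The requirement $n\ge mL_*\ell$ holds if $\delta$ is small. These frequencies contribute at most $1$ in total.

Otherwise $\xi=\theta+\xi'$, with $\theta$ abelian of order at most $Q$ and with $q'=\ord\xi'\le Q^{2\eta^2}$. Fix $\xi'$, write $h_n=b_1b_2y$, and condition on $y$. Up to a phase, the Fourier coefficient becomes
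$$
\sum_{z\in\bV(\Z/q')}\bE\big[\mathbf 1_{b_1\equiv z}\,e(\theta(\bar b_1))\big]\cdot\bE\big[e(\xi'(\log(zb_2y)))\,e(\theta(\bar b_2))\big].
$$
By Cauchy--Schwarz and \eqref{eq:LS}, its modulus sums over $\theta$ to at most $q'^D\Lambda(\ell,Q^2)$. Summing over $\xi'$ gives at most $Q^{(4D+3)\eta^2}\le Q^{1/2}$.
\end{proof}

To finish, use \eqref{eq:Fourier} and write each modulus as $\ord\xi$ times a cofactor. The weights of the cofactors sum to $O_B(n^B)$, and $B^{\omega(q)}\ll_B q^{1/4}$. A dyadic decomposition and Proposition \ref{prop:sum} now give
$$
\sum_q\frac{B^{\omega(q)}}{q}E_\bV(n,q)\ll_B n^B\sum_{1<\ord\xi\le e^{\delta n}}\frac{|\hat h_n(\xi)|}{(\ord\xi)^{3/4}}\ll_B n^B\exp(-n^{1/4}/4).
$$
Together with \eqref{eq:EV}, this proves Theorem \ref{thm:level}. \qed

\section{Proofs of Theorems \ref{thm:law}, \ref{thm:kick} and \ref{thm:cf}}\label{sec:law}

\subsection{Comparison with independent draws}\

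Let $\rho_n(p)$ be the proportion of $h\in\bH(\F_p)$ with $F(hg^n)=0$. We claim that for large $n$ there is a positive integer $D_n\le e^{Cn}$ with
\begin{equation}\label{eq:rhon}
\rho_n(p)=k/p+O(p^{-3/2})\qquad(p\nmid q_0D_n).
\end{equation}
Consider the condition on a matrix $x$ that the sets $\{h\in\bH:F_j(hx)=0\}$ be geometrically irreducible hypersurfaces, with pairwise intersections of smaller dimension. This condition is constructible over $\Z[1/q_0]$ \cite[\S9]{EGA}. So it defines a finite union of sets $\{P_1=\dots=P_r=0,\ P_0\ne0\}$. The point $g^n$ lies in one of them, and so does its reduction modulo any $p\nmid q_0$ not dividing the numerator of $P_0(g^n)$. Lang--Weil now gives \eqref{eq:rhon}. Note that $\sum_{p\mid D_n}1/p\ll\log\log n$.

\begin{lem}\label{lem:model}
Fix $\kappa$ and $A$. Let $2\le L\le n$, and let $\cP$ be a set of primes $p\nmid q_0$ with $\rho_n(p)\le\kappa/p$ and $\log p\le L/(\log L)^3$. Let $\mathcal X=\{p\in\cP:p\mid F(\g_n)\}$, and let $\mathcal Y$ contain each $p\in\cP$ independently with probability $\rho_n(p)$. Given any values of $\sigma_1,\dots,\sigma_{n-L}$, the law of $\mathcal X$ is within $O_{\kappa,A}(L^{-A})$ of that of $\mathcal Y$ in total variation.
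\end{lem}

\begin{proof}
Under the conditioning, $h_n$ is a copy of $h_L$ times a fixed element of $\Delta$. So if $T\subset\cP$ has product $q$, then
$$
|\bP[T\subset\mathcal X]-\bP[T\subset\mathcal Y]|\le\kappa^{\omega(q)}E(L,q)/q .
$$
A function $\phi$ on subsets of $\cP$ with $|\phi|\le1$ has a M\"obius expansion $\phi(Z)=\sum_{T\subset Z}\phi_T$ with $|\phi_T|\le2^{|T|}$. Truncating to $|T|<r$ makes an error of at most $3^r\binom{|Z|}r$. Take $r=\lceil(\log L)^2\rceil$, so that for large $L$ all $T$ with $|T|\le r$ have product below $e^{\delta L}$. By Theorem \ref{thm:level},
$$
|\bE\phi(\mathcal X)-\bE\phi(\mathcal Y)|\ll\exp(-L^{1/5})+\frac{(3\kappa\log L+O(1))^r}{r!}\ll L^{-A}.\qedhere
$$
\end{proof}

We also need the usual large deviation estimate for $\mathcal Y$. Suppose that $\sum_{p\in\cP}\rho_n(p)=(\lambda k+o(1))\log X$ with $\lambda>0$ fixed. Then $\bE\,t^{|\mathcal Y|}=X^{\lambda k(t-1)+o(1)}$ for each $t>0$. Cram\'er's method gives, for fixed $0<b<k$ and with $I$ as in \eqref{eq:beta},
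\begin{equation}\label{eq:LD}
\bP[\,|\mathcal Y|\le\lambda b\log X\,]=X^{-\lambda I(b)+o(1)} .
\end{equation}

\subsection{Proof of the lower bound in Theorem \ref{thm:law}}\

We may assume $k\ge2$. Fix $0<b<\beta_k$, so that $I(b)>1$. Let $\cP$ consist of the primes $p\nmid q_0D_n$ with $\log p\le n/(\log n)^3$. By \eqref{eq:rhon}, Lemma \ref{lem:model} with $L=n$, and \eqref{eq:LD} with $\lambda=1$,
$$
\bP[\omega(F(\g_n))\le b\log n]\le n^{-I(b)+o(1)} .
$$
This is summable, so the Borel--Cantelli lemma gives \eqref{eq:law}. \qed

\subsection{Proof of the upper bound in Theorem \ref{thm:law}}\

Now $F$ vanishes on no coset of $\bH$. So the functions $c_i$ of \S\ref{sec:coset} generate the unit ideal on $\Zcl\langle\Sigma\rangle$, and $\rho_n(p)\le\kappa/p\le1/2$ for all $p\nmid q_0$. Fix $\vep>0$ and $\beta_k<b<k$, so that $I=I(b)\in(0,1)$. Let $J$ be a large integer, and put $\vartheta=1-3/J$.

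We first dispose of the large primes. Suppose that $F(\g_n)\ne0$ has more than $\vep\log n$ prime factors with $\log p>n^\vartheta/2$. Their product is at most $e^{Cn}$, where we may take $C\ge\delta$. So the smallest $r=\lfloor(\vep\delta/C)\log n\rfloor$ of them have product at most $e^{\delta n}$. By Theorem \ref{thm:level}, this has probability at most
$$
\frac{\big((3\kappa/J)\log n+O(1)\big)^r}{r!}+O(\exp(-n^{1/5})),
$$
which is $O(n^{-2})$ if $J$ is large in terms of $\vep$. Almost surely it happens only finitely often.

Now let $X$ be large, and for $1\le j\le J-3$ put
$$
\cP_j=\{p\nmid q_0:X^{(j-1)/J}<\log p\le X^{j/J}\}.
$$
For $X<n\le2X$, let $A_n$ be the event that each $\cP_j$ contains at most $(b/J)\log X$ divisors of $F(\g_n)$. In particular $F(\g_n)\neq0$ on $A_n$. Let $\pi_n$ be the probability of the same event for independent draws. By \eqref{eq:LD}, each range contributes a factor $X^{-I/J+o(1)}$ to $\pi_n$. Hence
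$$
M:=\sum_{X<n\le2X}\pi_n=X^{1-\vartheta I+o(1)}=X^{\vartheta(1-I)+3/J+o(1)} .
$$

Condition on $\sigma_1,\dots,\sigma_{n-L}$. If $L\ge X^{\vartheta+1/J}$, Lemma \ref{lem:model} covers all the ranges, and $A_n$ has conditional probability $\pi_n+O(X^{-10})$. For smaller $L$, it covers $\cP_1,\dots,\cP_i$, where $i$ is the largest integer with $X^{(i+1)/J}\le L$. The conditional probability is then at most
$$
(LX^{-2/J})^{-I}X^{o(1)},
$$
a bound which is trivial if $i\le0$. Summed over $L<X^{\vartheta+1/J}$, these bounds give
$$
X^{\vartheta(1-I)+(1+I)/J+o(1)}=o(M).
$$
It follows that $\sum_n\mathbf 1_{A_n}$ has mean $M+o(1)$ and second moment at most $(1+o(1))M^2$. By Chebyshev's inequality, the probability that some $A_n$ occurs tends to one as $X\to\infty$. So almost surely this happens for arbitrarily large $X$.

Combining the two ranges of primes, $\omega(F(\g_n))\le(b+\vep)\log n+O(1)$ infinitely often, with probability one. Let $b\to\beta_k$ and $\vep\to0$ along sequences. \qed

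\subsection{The two special cases}\

\begin{proof}[Proof of Theorem \ref{thm:kick}]
Let $\Sigma\subset\GL_3(\Q)$ consist of the affine maps $g:\bv\mapsto\g\bv$ and $\bv\mapsto\g\bv+\bw$. Then $\Delta$ is generated by the translations by $\g^i\bw$. So $\bH$ is the full translation group of the plane, on which $g$ acts as $\g$, and $\Sigma$ is mixing. Let $F_1(x),F_2(x)$ be the coordinates of the image of $\bv_0$ under the affine map $x$. On every coset of $\bH$ their zero sets are two distinct lines. Theorem \ref{thm:law} applies with $k=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cf}]
Take $\sigma_i=\left(\begin{smallmatrix}0&1\\1&a_i\end{smallmatrix}\right)$. The bottom row of $\g_n$ is then $(p_n,q_n)$. The group $\Delta\subset\SL_2(\Z)$ contains a nontrivial lower triangular unipotent matrix and its conjugate by $g$. These fix different lines, so $\bH=\SL_2$ and $\Sigma$ is mixing. On each of the cosets $\det=\pm1$, the two bottom entries cut out distinct, geometrically irreducible hypersurfaces. Theorem \ref{thm:law} again applies with $k=2$.
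\end{proof}

\end{document}
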